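\documentclass[a4paper,12pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\mm}{\mathfrak m}
\newcommand{\KK}{\mathsf K}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Cyclic length of central simple algebras]
{Cyclic length of central simple algebras over $\overline{\mathbb F}_p(x,y)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be the algebraic closure of a finite field of characteristic $p$, and
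let $F=k(x,y)$. We prove that every central simple $F$-algebra is Brauer
equivalent to a tensor product of seven cyclic algebras. Moreover, for any
finite set of Brauer classes of order prime to $p$ there are
$a_1,\dots,a_7\in F^\times$ and an integer $n$ such that each of these classes
has the form
$$ (a_1,b_1)_n+\dots+(a_7,b_7)_n,\qquad b_i\in F^\times. $$
The bound obtained by Matzri for this field grows with the exponent of the
algebra. Ours does not, but we give no bound on the degrees of the factors.
\end{abstract}

\maketitle

\section{Introduction}

A central simple algebra of degree $n$ over a field $F$ is said to be
{\it cyclic} if it contains a cyclic Galois extension of $F$ of degree $n$. A
class in the Brauer group $\Br(F)$ contains a cyclic algebra exactly when some
cyclic extension of $F$ splits it. If a primitive $n$-th root of unity is fixed
in $F$, we write $(a,b)_n$ for the class of the {\it symbol algebra} of degree
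$n$ with slots $a,b\in F^\times$. It is split by the cyclic extension
$F(\sqrt[n]{a})$. The {\it cyclic length} of a Brauer class is the least number
of cyclic algebras, of arbitrary degrees, whose tensor product represents it.

Suppose that $F$ is the function field of a surface over an algebraically
closed field. Every class then has finite cyclic length, by the theorems of
Merkurjev--Suslin~\cite{MS} and Albert~\cite[Ch.~VII]{Al}. Classes of order $2$
or $3$ have length one~\cite{Ar}. Whether all division algebras over $F$ are
cyclic is a well-known open problem; see~\cite{ABGV} for a survey of such
questions. We consider the weaker problem of bounding the cyclic length
independently of the order of the class. Such bounds are known for global
fields, and for tame classes over function fields of $p$-adic
curves~\cite{BMT}. For $F$ as above, the best published bound that we know is
due to Matzri~\cite[Theorem 4.4]{Ma}: a class of order $l^t$, where $l$ is a
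prime invertible in $F$, is a sum of $t(l-1)$ symbols.

Throughout the paper $p$ is a prime and $k=\overline{\FF}_p$. Our main result
solves the boundedness problem for the plane over $k$.

\begin{thm}\label{th:main}
Let $F$ be the field $k(x,y)$, or a finite purely inseparable extension of it.
Then every central simple $F$-algebra is Brauer equivalent to a tensor product
of seven cyclic algebras.
\end{thm}

We derive it from a ``tame'' statement, in which any finite number of classes
are treated at once.

\begin{thm}\label{th:tame}
Let $F=k(x,y)$, and let $\BB\subset\Br(F)$ be a finite set of classes of order
prime to $p$. There exist $a_1,\dots,a_7\in F^\times$ and an integer $n$ prime
to $p$ such that every $\alpha\in\BB$ can be written as
$$ \alpha=(a_1,b_1)_n+\dots+(a_7,b_7)_n $$
with $b_1,\dots,b_7\in F^\times$ depending on $\alpha$.
\end{thm}

Over a global field one common slot is enough, and Becher and Gupta~\cite{BG}
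proved the same for several kinds of two-dimensional fields of local nature.
Over $\mathbb C(x,y)$, however, there are finite families of quaternion
algebras without a common slot~\cite{ChT}.

Theorem~\ref{th:tame} is proved in two stages. In Section~\ref{sec:constr} we
spend two slots to move the ramification onto a union of lines. In
Section~\ref{sec:proof} we use Frobenius maps to show that, at the cost of five
more slots, the corresponding elements of $K_2(F)$ become divisible by any large
integer. Brauer classes are compared by means of the following consequence of
Faddeev's exact sequence for $k(x)(y)$ and of Tsen's theorem. The lines
$x=\mathrm{const}$ will be called {\it vertical}.

\begin{thm*}\cite[\S\S 6.2, 6.9]{GS}
Let $\alpha\in\Br(k(x,y))$ have order prime to $p$. If $\alpha$ has trivial
residue along every irreducible curve in $\Aff^2_k$ other than the vertical
lines, then $\alpha=0$.
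\end{thm*}

Here is what Theorem~\ref{th:tame} gives for splitting fields.

\begin{cor}\label{cor:split}
Any finite family of central simple algebras over $F=k(x,y)$ is split by a field
of the form $F(\sqrt[n]{a_1},\dots,\sqrt[n]{a_7})$, $a_i\in F^\times$. If the
exponents of the algebras are prime to $p$, this field can be chosen to be an
abelian extension of $F$ whose Galois group is generated by seven elements.
\end{cor}

\begin{proof}
The second claim is immediate from Theorem~\ref{th:tame}. For the first one,
apply that theorem to the prime-to-$p$ components of the given classes, and then
replace $a_1,a_2$ by $a_1^px^n,a_2^py^n$. This does not change the Kummer
extension, and now $F=F^p(a_1,a_2)$. Hence the roots of degree $np^t$ of
$a_1,\dots,a_7$ generate a field that also contains $F^{1/p^t}$. The latter
field splits all classes killed by $p^t$ \cite[\S 9.1]{GS}.
\end{proof}

{\bf Remark 1.} Theorem~\ref{th:main} applies to the function fields of all
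Zariski surfaces $z^p=f(x,y)$ over $k$.

{\bf Remark 2.} The integer $n$ produced by our proof may be much larger than
the orders of the given classes. Thus we do not bound the symbol length in the
strict sense of~\cite{Ma}, where the degree of the symbols must equal the order
of the class, and we do not prove cyclicity. Arbitrary surfaces over $k$, and
other ground fields, are not covered either.

\section{Construction of a configuration of lines}\label{sec:constr}

From now on $F$ is the function field of $\PP^2=\PP^2_k$. We set
$$ \KK=K_2(F)\otimes\QQ,\qquad \Lambda=\QQ/\ZZ[1/p]=\ZZ_{(p)}/\ZZ. $$
For $a_1,\dots,a_m\in F^\times$, let $I(a_1,\dots,a_m)\subset\KK$ be the
$\QQ$-span of the symbols $\{a_i,b\}$, $b\in F^\times$. Every element of this
subspace has the form $\sum_{i=1}^m r_i\{a_i,b_i\}$ with $r_i\in\QQ$.

Fix a compatible system of primitive roots of unity in $k$. There is a
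homomorphism $\KK\to\Br(F)$, $\xi\mapsto[\xi]$, which factors through
$K_2(F)\otimes\Lambda$ and sends $\frac1n\{a,b\}$ to $(a,b)_n$ for $n$ prime to
$p$. In particular, it kills the image of $K_2(F)$. By Kummer theory, the
residue of a class of order prime to $p$ along an irreducible curve $D$ can be
viewed as an element of $k(D)^\times\otimes\Lambda$. With a suitable choice of
sign one has~\cite[\S 7.5]{GS}
\begin{equation}\label{eq:res}
\partial_D[r\{a,b\}]=\bigl(b^{v_D(a)}/a^{v_D(b)}\bigr)\big|_D\otimes r .
\end{equation}
Since $k^\times$ is a torsion group, constant factors can be ignored both here
and in $\KK$.

For a reduced curve $C$, we denote by $k(C)$ the product of the function fields
of its components. A branch of $C$ is identified with its normalized valuation
$v$. An element $\chi\in k(C)^\times\otimes\Lambda$ is {\it unramified} at a
point $P$ if $v(\chi)=0$ in $\Lambda$ for all branches $v$ of $C$ at $P$.

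We need three lemmas. Line sections of plane curves were used as relations in
Diem's index calculus~\cite{Di}; the first lemma says that over $k$ they span
all divisors rationally. Its proof estimates a spectrum by counting closed paths
with the Lang--Weil theorem, an idea that we take from Tao's algebraic
regularity lemma~\cite{Ta}. That theorem~\cite{LW} says that a variety of
dimension at most $m$ over $\FF_q$, whose geometric components are defined over
$\FF_q$, has $\nu q^m+O(q^{m-1/2})$ rational points. Here $\nu$ is the number of
components of dimension $m$, and the error term is uniform in algebraic
families.

\begin{lem}\label{lem:lines}
Let $A\subset\PP^2$ be a smooth curve of degree $e\ge3$, and let
$T\subset\PP^2(k)$ be a finite set. Every divisor on $A$ supported outside $T$
is a $\QQ$-linear combination of intersection divisors $L\cdot A$, where $L$
runs over the lines disjoint from $T$.
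\end{lem}

\begin{proof}
Let $\varphi:A(k)\setminus T\to\QQ$ be a function whose linear extension kills
all these divisors $L\cdot A$. We have to show that $\varphi=0$. It is enough to
show that $\varphi$ has finite support. Indeed, through any
$P\in A(k)\setminus T$ there is then a line avoiding $T$ and all other points of
the support, whence $\varphi(P)=0$.

Let $E$ be the function field of the dual plane. The generic line meets $A$
transversally, in points $P_1,\dots,P_e$ that generate a Galois extension
$\tilde E$ of $E$. For $i\ne j$ the points $P_i,P_j$ determine the line. So
$k(P_i,P_j)\supset E$, and $(P_i,P_j)$ is a generic point of $A\times A$. It
follows that some $\tau\in\Gal(\tilde E/E)$ interchanges $P_1$ and $P_2$. Let
$E_1$ be the algebraic closure of $k(P_1)$ in $\tilde E$. For $j\ge2$, the point
$P_j$ is a generic point of $A$ over $E_1$, so there is an $E_1$-isomorphism
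$E_1(P_2)\to E_1(P_j)$ taking $P_2$ to $P_j$. It fixes the generic line, and
therefore extends to an element $\tau_j\in\Gal(\tilde E/E)$.

Let $U$ be the open set of lines that are transversal to $A$ and disjoint from
$T$, and let $Y$ be the normalization of $U$ in $\tilde E$. We regard the $P_i$
as morphisms $Y\to A$, and $\tau,\tau_j$ as automorphisms of $Y$. Let $A'$ be
the normalization of $A$ in $E_1$. Then $P_1$ lifts to a morphism
$\pi_1:Y\to A'$. Its generic fibre is geometrically irreducible, because $E_1$
is algebraically closed in $\tilde E$. After removing from $U$ the lines through
finitely many points of $A$, we may assume that every non-empty fibre of $\pi_1$
is an irreducible curve. The same is then true for $\pi_2=\pi_1\circ\tau$. The
morphism $(\pi_1,\pi_2)$ has finite fibres, and
$$ \pi_1\circ\tau_j=\pi_1,\qquad P_2\circ\tau_j=P_j\qquad(j\ge2). $$

Put $\varphi_i=\varphi\circ P_i$, so that $\varphi_1+\dots+\varphi_e=0$. The
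image of $P_1$ is cofinite in $A$, so it remains to prove that $\varphi_1=0$.
Assume the contrary. Choose models of all the above varieties and morphisms over
a finite field, and let $q=p^{s!}$, with $s$ so large that $\FF_q$ contains this
field and $\varphi_1\neq0$ on $Y(\FF_q)$. On the Euclidean space of real
functions on $Y(\FF_q)$, let $\Pi_i$ be the operator of averaging over the
fibres of $\pi_i$. It is an orthogonal projection. We have
$\Pi_1\varphi_1=\varphi_1$, and the automorphisms $\tau_j$ show that
$\Pi_1\varphi_j=\Pi_1\varphi_2$ for all $j\ge2$. This gives the first of the
equalities
$$ \Pi_1\varphi_2=-\frac{\varphi_1}{e-1},\qquad
   \Pi_2\varphi_1=-\frac{\varphi_2}{e-1}, $$
and the second one is obtained by composing with $\tau$. Hence
$c=(e-1)^{-2}$ is an eigenvalue of $\Theta=\Pi_1\Pi_2\Pi_1$. All eigenvalues of
$\Theta$ lie in $[0,1]$, so for every $j\ge1$
\begin{equation}\label{eq:trace}
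\tr\Theta^j-\tr\Theta^{j+1}\ge c^j(1-c)>0 .
\end{equation}

Now let $Z_j\subset Y^{2j}$ be defined by the equations
$$ \pi_1(y_{2i-1})=\pi_1(y_{2i}),\qquad \pi_2(y_{2i})=\pi_2(y_{2i+1})
   \qquad(1\le i\le j), $$
where $y_{2j+1}=y_1$. The $2j$ common values define a morphism
$Z_j\to(A')^{2j}$ with finite fibres, so $\dim Z_j\le2j$. The trace
$\tr\Theta^j=\tr(\Pi_1\Pi_2)^j$ is a sum over $Z_j(\FF_q)$ of products of $2j$
non-zero matrix entries of $\Pi_1$ and $\Pi_2$. By the Lang--Weil theorem for
the fibres of $\pi_1$ and $\pi_2$, each such entry is
$q^{-1}(1+O(q^{-1/2}))$. By the same theorem for $Z_j$, the trace tends, as
$s\to\infty$, to the number $\nu_j$ of $2j$-dimensional components of $Z_j$.
The bound in \eqref{eq:trace} does not depend on $q$, so
$\nu_1>\nu_2>\nu_3>\cdots$. This is impossible for non-negative integers.
\end{proof}

The second lemma will take care of singular points.

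\begin{lem}\label{lem:local}
Let $(\OO,\mm)$ be the completed local ring of $\PP^2$ at a closed point. Let
$f=f_1\cdots f_r$ be a product of pairwise non-associated primes of $\OO$, let
$v_i$ be the branch $f_i=0$, and let $z\in\mm$ be coprime to $f$. For all
sufficiently large $M$ the following holds.
\begin{itemize}
\item[\rm(i)] For any $c_1,\dots,c_r\in\Lambda$ there are an integer $n$ prime
to $p$ and an element $\beta\in\OO$ dividing a power of $f-z^M$, such that
$v_i(\beta)/n=c_i$ for all $i$.
\item[\rm(ii)] For any such $\beta$ there is an integer $N$ with the following
property: if $b\ne0$ and $b\equiv\beta\pmod{\mm^N}$, then $v(f)=v(z^M)$ for
every branch $v$ of the curve $b=0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Choose $c\ge1$ such that $z^c=u_if_i+w_if/f_i$ for all $i$, with
$u_i,w_i\in\OO$. If $M>2c$, Hensel's lemma gives $\eta_i\in z^{M-2c}\OO$ with
$\eta_i+u_iw_i\eta_i^2=-z^{M-2c}$. Then
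$$ (f_i+w_iz^c\eta_i)(f/f_i+u_iz^c\eta_i)=f-z^M . $$
Denote the first factor by $g_i$. It is coprime to $f$, and
$g_i\equiv f_i\pmod{z^{M-c}}$. Hence $v_i(g_i)\ge M-c$, while
$v_j(g_i)=v_j(f_i)$ for $j\ne i$ if $M$ is large. So for large $M$ the integer
matrix $(v_j(g_i))$ is non-singular, and it acts surjectively on the divisible
group $\Lambda^r$. Write a preimage of $(c_1,\dots,c_r)$ as
$(m_1/n,\dots,m_r/n)$ with $m_i>0$, and take $\beta=\prod g_i^{m_i}$.

(ii) Suppose that $\beta$ divides $(f-z^M)^s$ and that $\mm^t\subset(f,z^M)$.
Take $N>st$. For a branch $v$ of $b=0$ we get
$$ s\,v(f-z^M)\ge v(\beta)\ge N\,v(\mm)>s\min\bigl(v(f),v(z^M)\bigr), $$
which forces $v(f)=v(z^M)$.
\end{proof}

The third lemma produces curves with given local behaviour.

\begin{lem}\label{lem:global}
Let $C\subset\PP^2$ be a reduced curve, $S\subset C(k)$ a finite set containing
its singular points, and $T\subset\PP^2(k)$ a finite set disjoint from $C$. Let
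$L$ be a line that avoids $S$ and is not a component of $C$. Let $n$ be prime to
$p$, let $N\ge1$, and let $g\in k(C)^\times$. For each $P\in S$ let
$\beta_P\in\widehat\OO_{\PP^2,P}$ be coprime to the equation of $C$, and assume
that $v(\beta_P)\equiv v(g)\pmod n$ for all branches $v$ of $C$ at $P$.

Then there is a function $b\in F^\times$ with $\dv(b)=A-eL$, where $e\ge3$ is
divisible by $n$ and $A\not\subset C$ is an integral curve, such that
\begin{itemize}
\item[\rm(a)] $A$ is smooth outside $S$ and disjoint from $T$;
\item[\rm(b)] $b|_C\in g\cdot k(C)^{\times n}$;
\item[\rm(c)] $b\equiv\beta_P\pmod{\mm_P^N}$ for all $P\in S$.
\end{itemize}
\end{lem}

\begin{proof}
Identify $\PP^2\setminus L$ with $\Aff^2$, and let $f$ be the affine equation of
$C$. At each branch over $P\in S$, the quotient $\beta_P/g$ is an $n$-th power
in the completed function field. By strong approximation on the normalization of
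the affine curve $C\setminus L$, there is $u\in k(C)^\times$ such that $gu^n$ is
regular on this normalization and is as close to $\beta_P$ as we wish at the
branches over each $P\in S$. We may thus assume that
$gu^n-\beta_P\in\mm_P^N\widehat\OO_{C,P}$, and then $gu^n$ is regular on
$C\setminus L$ itself. Lift it to a polynomial $b_0$. Adding a multiple of $f$,
we can make $b_0$ satisfy (c) as well as (b).

Let $e$ be a large multiple of $n$. Consider the polynomials $b=b_0+fw$, where
$w\in\bigcap_{P\in S}\mm_P^N$ and $\deg w\le e-\deg f$, and the corresponding
projective curves $A$ of degree $e$. They all satisfy (b) and (c). For large $e$
the polynomials $w$ define an embedding of $\PP^2\setminus S$ into a projective
space. By Bertini's theorems~\cite[Th.~6.3]{Jo}, for general $w$ the curve
$A\setminus C$ is smooth, irreducible and disjoint from $T$. The set $A\cap C$
is finite and independent of $w$, so $A$ is integral. At a point of $A\cap C$
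outside $S$, the differential of a local equation of $C$ is non-zero and the
value of $w$ is arbitrary. Hence a general $A$ is smooth there too.
\end{proof}

Now let $\BB\ne\emptyset$ be as in Theorem~\ref{th:tame}. Let $C\ne\emptyset$ be
a reduced curve containing the ramification divisors of all $\alpha\in\BB$, and
let $\chi_\alpha\in k(C)^\times\otimes\Lambda$ be the collection of residues of
$\alpha$. Call a point of $C$ {\it bad} if it is singular or if some
$\chi_\alpha$ is ramified at it. There are finitely many bad points. Choose a
line $L_\infty\not\subset C$ avoiding them, and a point
$O\in L_\infty\setminus C$. Choose affine coordinates $x,y$ on
$\PP^2\setminus L_\infty$ so that the vertical lines pass through $O$. No
component of $C$ is then vertical. Let $f\in k[x,y]$ be the equation of $C$. Let
$z\in k[x]$ be a non-zero squarefree polynomial vanishing at all bad points, let
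$V$ be the union of the vertical lines $z=0$, and put $S=C\cap V$.

\smallskip
{\it Step 1: separating the classes.} Apply Lemma~\ref{lem:local} at all points
$P\in S$, with one large value of $M$. For $\alpha\in\BB$ and $P\in S$ we get an
element $\beta_{\alpha,P}$ dividing a power of $f-z^M$, such that
$v(\beta_{\alpha,P})/n=v(\chi_\alpha)$ for all branches $v$ of $C$ at $P$.
Replacing these elements by powers, we may assume that $n$ is the same for all
$\alpha$ and $P$, and that $\chi_\alpha=g_\alpha\otimes\frac1n$ with
$g_\alpha\in k(C)^\times$. Let $N$ be so large that Lemma~\ref{lem:local}(ii)
applies to all $\beta_{\alpha,P}$.

We apply Lemma~\ref{lem:global}, with $L=L_\infty$, to the classes $\alpha$ one
after another, and obtain curves $A_\alpha$ with affine equations $b_\alpha$.
Each time we include in $T$ the point $O$, all points of $V\setminus S$ lying on
the curves constructed before, and one further point of each of those curves.
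Thus the $A_\alpha$ are distinct, and their union $C'$ avoids $O$ and is smooth
at the points of $C'\cap V$ outside $S$. Choose a vertical line $x=x_*$ that
contains no singular point of $C'$, and set
$$ a_1=f\,z^{-M}(x-x_*)^{M\deg z-\deg f}. $$
This function has neither a zero nor a pole along $L_\infty$. By \eqref{eq:res}
and Lemma~\ref{lem:global}(b), the only non-vertical affine curve along which
$$ \alpha'=\alpha-\bigl[\tfrac1n\{a_1,b_\alpha\}\bigr] $$
can ramify is $A_\alpha$, and its residue there is $a_1\otimes\frac1n$.

Let $S'$ consist of the singular points of $C'$ and the points of
$C'\cap L_\infty$. We claim that
\begin{equation}\label{eq:unram}
v(a_1)\equiv0\pmod n\quad\text{for every branch $v$ of $C'$ at a point }P\in S'.
\end{equation}
Note that $P$ is not on the line $x=x_*$. If $P\in S$, then $v(a_1)=0$ by
Lemma~\ref{lem:local}(ii). Let $P\notin S$. Then $P\notin V$, and the curve
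$A_\alpha$ carrying the branch $v$ is smooth at $P$. So $v(a_1)$ is the
intersection multiplicity of $A_\alpha$ and $C$ at $P$. If $P\notin C$, it is
zero. Otherwise $C$ has a single branch $v'$ at $P$. Since $n$ divides
$\deg A_\alpha$, the multiplicity is congruent modulo $n$ to $v'(b_\alpha)$, and
hence to $v'(g_\alpha)$. The last number is divisible by $n$, because $P$ is not
bad. This proves \eqref{eq:unram}.

\smallskip
{\it Step 2: passing to lines.} By \eqref{eq:unram}, we can apply
Lemma~\ref{lem:global} to $C'$, $S'$ and $g=a_1|_{C'}$, with all $\beta_P=1$,
with $N=1$, and with any admissible line $L$. We get a curve $A$ that avoids
$S'$ and is therefore smooth. Its degree $e\ge3$ is divisible by $n$. Hence its
affine equation $a_2\in k[x,y]$ differs from the function given by the lemma by
an $n$-th power, and
$$ a_2|_{C'}\otimes\tfrac1n=a_1|_{C'}\otimes\tfrac1n . $$

The divisors $A_\alpha\cdot A$ are supported outside $L_\infty$. Apply
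Lemma~\ref{lem:lines} to them, with $T=\{O\}\cup(A\cap L_\infty)$. We obtain
distinct lines $L_1,\dots,L_s$ and rational numbers $r_{\alpha i}$ such that
\begin{equation}\label{eq:comb}
A_\alpha\cdot A=\sum_{i=1}^s r_{\alpha i}\,(L_i\cdot A)\qquad(\alpha\in\BB).
\end{equation}
Each $L_i$ has an equation $y=\ell_i(x)$ with $\deg\ell_i\le1$, and meets $A$
only at affine points. Put
$$ u_\alpha=b_\alpha\prod_i(y-\ell_i)^{-r_{\alpha i}}\in F^\times\otimes\QQ . $$
Taking degrees in \eqref{eq:comb} gives $\deg A_\alpha=\sum_ir_{\alpha i}$, so
$L_\infty$ does not occur in the divisor of $u_\alpha$. By \eqref{eq:comb}
again, the restriction of $u_\alpha$ to $A$ has zero divisor. It is therefore
trivial in $k(A)^\times\otimes\QQ$.

Let $\Sigma=A\cap\bigcup_iL_i$. For $P=(x_P,y_P)\in\Sigma$ let $m_{iP}$ be the
intersection multiplicity of $A$ and $L_i$ at $P$, and set
\begin{equation}\label{eq:xi}
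\xi_i=\sum_{P\in\Sigma}m_{iP}\,\{y-\ell_i,\ x-x_P\}\in\KK .
\end{equation}
The outcome of the construction is recorded in the next lemma.

\begin{lem}\label{lem:data}
The objects defined above satisfy the following conditions.
\begin{itemize}
\item[\rm(1)] For $P\in\Sigma$, one has $m_{iP}>0$ if and only if $P\in L_i$.
\item[\rm(2)] $\sum_Pm_{iP}=e$ for every $i$.
\item[\rm(3)] For every $P\in\Sigma$ there is at most one $i$ with $m_{iP}>1$.
\item[\rm(4)] For every $\alpha\in\BB$ there is $\omega_\alpha\in I(a_1,a_2)$
such that
$$ \alpha=[\omega_\alpha]+\sum_i\bigl[\tfrac{r_{\alpha i}}{n}\,\xi_i\bigr]. $$
\end{itemize}
\end{lem}

\begin{proof}
Claim (1) is clear, (2) is B\'ezout's theorem, and (3) holds because $A$ is
smooth. For (4), take
$\omega_\alpha=\frac1n\{a_1,b_\alpha\}+\frac1n\{u_\alpha,a_2\}$, so that
$\alpha-[\omega_\alpha]=\alpha'-[\frac1n\{u_\alpha,a_2\}]$. We compute the
residues of this class along non-vertical affine curves by \eqref{eq:res}. Along
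$A_\alpha$ the residue is $(a_1/a_2)\otimes\frac1n=0$. Along $A$ it is
$u_\alpha|_A\otimes\frac1n=0$. Along $L_i$ it is
$a_2|_{L_i}\otimes\frac{r_{\alpha i}}n$, and $a_2|_{L_i}$ is a constant multiple
of $\prod_P(x-x_P)^{m_{iP}}$. All other residues vanish. The class
$\sum_i[\frac{r_{\alpha i}}n\xi_i]$ has the same residues along these curves, so
(4) follows from the theorem quoted in the Introduction.
\end{proof}

Recall that $[\eta]=0$ for $\eta\in K_2(F)$. So Theorem~\ref{th:tame} will
follow once we show that {\it modulo five further slots, all the $\xi_i$ lie in
$d\cdot K_2(F)$ for a common denominator $d$ of the numbers $r_{\alpha i}/n$.}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:tame}}\label{sec:proof}

In $\KK$ the symbol is alternating, and it vanishes if one of the entries is
constant. The Steinberg relation for $u/(u+v)$ and $v/(u+v)$ therefore gives
\begin{equation}\label{eq:St}
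\{u,v\}=\{u/v,\ cu+c'v\}
\qquad(u,v\in F^\times,\ \ c,c'\in k^\times,\ \ cu+c'v\ne0).
\end{equation}
Below, $Q>1$ denotes a power of $p$, and $\delta u=u^Q-u$.

\begin{lem}\label{lem:frob}
{\rm(i)} If $u$, $v$ and $u/v$ are non-constant elements of $F$, then
$$ Q\{u,v\}=\Bigl\{\frac{\delta u}{\delta v},\
   u-v\,\frac{\delta u}{\delta v}\Bigr\}. $$

{\rm(ii)} Let $W\subset F^2$ be an $\FF_Q$-subspace of dimension at most $3$.
There are $\theta_1,\theta_2,\theta_3\in F^\times$ such that
$\{u,v\}\in I(\theta_1,\theta_2,\theta_3)$ for all $(u,v)\in W$ with $uv\ne0$.
\end{lem}

\begin{proof}
(i) From $\{u^{Q-1},1-u^{Q-1}\}=0$ we get $\{u,\delta u\}=0$, and likewise
$\{v,\delta v\}=0$. Put
$$ w=uv^Q-u^Qv=u\,\delta v-v\,\delta u\ne0 . $$
Applying \eqref{eq:St} to the first expression for $w$, we find
$(1-Q^2)\{u,v\}=(1-Q)\{u/v,w\}$, that is, $\{u/v,w\}=(1+Q)\{u,v\}$. Applying it
to the second one, we find
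$$ \{u,v\}+\{\delta v,\delta u\}=\{u/v,w\}-\{\delta u/\delta v,w\}. $$
Together these give
$Q\{u,v\}=\{\delta u/\delta v,w\}+\{\delta v,\delta u\}
=\{\delta u/\delta v,\,w/\delta v\}$.

(ii) The map $(u,v)\mapsto(u,v,u^Q,v^Q)$ is $\FF_Q$-linear, so the image of $W$
lies in an $F$-hyperplane of $F^4$. Thus there are $t_1,\dots,t_4\in F$, one of
them equal to $1$, such that
$$ t_1u+t_2v=t_3u^Q+t_4v^Q\qquad\text{for all }(u,v)\in W. $$
Take for $\theta_1,\theta_2,\theta_3$ the other three $t_i$, replacing any zeros
by $1$. We compute modulo $I(\theta_1,\theta_2,\theta_3)$. Let $(u,v)\in W$ with
$uv\ne0$, and let $w$ be the common value of the two sides.

If $w=0$, then $u/v$ or $(u/v)^Q$ is, up to sign, a quotient of two non-zero
$t_i$. Hence $\{u,v\}=\{u/v,v\}\equiv0$.

Let $w\ne0$. Then $\{u/v,w\}\equiv\{u,v\}$. If $t_1t_2\ne0$, this is
\eqref{eq:St} for $t_1u$ and $t_2v$; otherwise it follows from
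$\{u/v,u\}=\{u/v,v\}=\{u,v\}$. In the same way
$\{u^Q/v^Q,w\}\equiv\{u^Q,v^Q\}$. Comparing the two congruences, we get
$Q\{u,v\}\equiv Q^2\{u,v\}$. Hence $\{u,v\}\equiv0$.
\end{proof}

The next lemma is the central point of the proof. It allows us to replace points
on $\FF_q$-rational lines by their Galois conjugates, on all the lines
independently, using only three slots. Geometrically, we pass to the dual plane
by sending a point to the line that joins it to its Frobenius image. This map is
familiar from the Deligne--Lusztig surface of $\mathrm{GL}_3$~\cite[\S 2]{DL}.

\begin{lem}\label{lem:galois}
Let $\FF_q\subset\FF_Q$ be finite subfields of $k$. There are
$\theta_1,\theta_2,\theta_3\in F^\times$ such that
$$ \{y-\ell,\ x-\rho^q\}-\{y-\ell,\ x-\rho\}\in I(\theta_1,\theta_2,\theta_3) $$
for all $\ell\in\FF_q[x]$ of degree at most $1$ and all $\rho\in\FF_Q$.
\end{lem}

\begin{proof}
Put $\lambda=\delta y/\delta x$ and $\mu=y-\lambda x$. Let
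$\theta_1,\theta_2,\theta_3$ be given by Lemma~\ref{lem:frob}(ii) for the
$\FF_Q$-span $W$ of the three vectors
$$ (\mu^q,\mu),\qquad(\lambda^q,\lambda),\qquad(1,1). $$
Let $\kappa$ be the slope of $\ell$. For $\rho\in\FF_Q$,
Lemma~\ref{lem:frob}(i) with $u=y-\ell$ and $v=x-\rho$ reads
$$ Q\{y-\ell,\ x-\rho\}=\{\lambda-\kappa,\ w_\rho\},\qquad
   \text{where }w_\rho=\mu+\rho\lambda-\ell(\rho). $$
Put $\rho'=\rho^q$; we may assume that $\rho'\ne\rho$. Since
$w_\rho-w_{\rho'}=(\rho-\rho')(\lambda-\kappa)$, relation \eqref{eq:St} gives
$$ \{w_\rho,w_{\rho'}\}=\{w_\rho/w_{\rho'},\ \lambda-\kappa\}
   =Q\bigl(\{y-\ell,\ x-\rho'\}-\{y-\ell,\ x-\rho\}\bigr). $$
On the other hand, $\ell(\rho)^q=\ell(\rho')$, and so
$$ (w_\rho^q,\,w_{\rho'})
   =(\mu^q,\mu)+\rho'\,(\lambda^q,\lambda)-\ell(\rho')\,(1,1)\in W. $$
Hence $q\{w_\rho,w_{\rho'}\}\in I(\theta_1,\theta_2,\theta_3)$.
\end{proof}

To make use of this, we need points with large Galois orbits. They are supplied
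by a monodromy computation of the kind used for Schinzel's hypothesis over large
finite fields, compare~\cite{BS}.

\begin{lem}\label{lem:irred}
Let $L_i$, $\ell_i$, $\Sigma$, $m_{iP}$ satisfy conditions {\rm(1)--(3)} of
Lemma~\ref{lem:data}, and assume that the abscissae $x_P$, $P\in\Sigma$, are
distinct. Put $B_i=\prod_P(x-x_P)^{m_{iP}}$. For every sufficiently large $d$
there are a finite field $\FF_q$, containing the coefficients of all $\ell_i$
and $B_i$, and a polynomial $h\in\FF_q[x]$ such that
$$ h-\ell_i=B_iR_i\qquad(1\le i\le s), $$
where each $R_i$ is monic, of degree $d$, and irreducible over $\FF_q$.
\end{lem}

\begin{proof}
Let $P\in\Sigma$. If $m_{iP}>1$ for some $i$, put
$h_P=\ell_i+(x-x_P)^{m_{iP}}$. Otherwise put $h_P=y_P+\kappa(x-x_P)$, where
$\kappa\in k$ is not the slope of any $\ell_i$. By (1) and (3), the order of
$h_P-\ell_j$ at $x_P$ equals $m_{jP}$ for every $j$. Let
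$g=\prod_P(x-x_P)^{e+1}$, and let $d\ge\deg g+5$. Denote by $H$ the affine space
of monic polynomials $h$ of degree $d+e$ such that
$h\equiv h_P\pmod{(x-x_P)^{e+1}}$ for all $P$. For $h\in H$, the quotient
$R_i=(h-\ell_i)/B_i$ is a monic polynomial of degree $d$ that is coprime to $g$.
Its roots are the roots of $h-\ell_i$ in $\{g\ne0\}$, with the same
multiplicities. The residue of $h\in H$ modulo any polynomial of degree at most
$5$ coprime to $g$ can be prescribed arbitrarily.

In particular, a multiple root of $R_i$ at a given point is a condition of
codimension $2$ on $h$. So the generic $R_1,\dots,R_s$ are separable. Let
$G\subset(S_d)^s$ be the Galois group of their splitting field over $k(H)$. The
scheme
$$ H_i=\{(h,t): R_i(t)=0\} $$
is a bundle of affine spaces over $\{g\ne0\}$, hence is smooth. The variety of
triples $(h,t,t')$, where $t\ne t'$ are roots of $R_i$, is a bundle of affine
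spaces over an open subset of $\Aff^2$, hence is irreducible. Thus $G$ is doubly
transitive on the roots of each $R_i$.

Fix $i$, and choose $t\in k$ that is not a root of $g$ or of any
$\ell_i-\ell_j$, $j\ne i$. Let $h_1\in H$ be general among the polynomials
congruent to $\ell_i+(x-t)^2$ modulo $(x-t)^3$. By the same codimension count,
at $h_1$ the polynomials $R_j$ have no multiple roots except for the double root
$t$ of $R_i$. Over the completed local ring $\widehat\OO$ of $H$ at $h_1$, they
therefore split into linear factors, except for one quadratic factor $R^*$ of
$R_i$. The ring $\widehat\OO[x]/(R^*)$ is a completed local ring of $H_i$, so it
is a domain, and $R^*$ is irreducible over the fraction field of $\widehat\OO$.
Hence $G$ contains an element that transposes two roots of $R_i$ and fixes all
other roots of all $R_j$. Its conjugates generate the $i$-th factor $S_d$. We
conclude that $G=(S_d)^s$.

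Since the geometric Galois group is the whole of $(S_d)^s$, it coincides with
the arithmetic one over any finite field of definition. In this situation the
Chebotarev density theorem says that, for all large $\FF_q$ containing that
field, every conjugacy class of $G$ is the Frobenius class of an unramified
point of $H(\FF_q)$. It remains to take the class of $s$-tuples of $d$-cycles.
\end{proof}

\begin{thm}\label{th:div}
Let $\xi_1,\dots,\xi_s$ be the elements \eqref{eq:xi}. For every sufficiently
large $d$ there are $a_3,\dots,a_7\in F^\times$ and
$\eta_1,\dots,\eta_s\in K_2(F)$ such that
$\xi_i-d\,\eta_i\in I(a_3,\dots,a_7)$ for all $i$.
\end{thm}

\begin{proof}
We first make the abscissae distinct. Choose $\varepsilon\in k^\times$ such that
$\tilde x=x+\varepsilon y$ takes distinct values $\tilde x_P$ at the points
$P\in\Sigma$ and is non-constant on every $L_i$. If $P\in L_i$, then $y-\ell_i$
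is a linear combination of $x-x_P$ and $\tilde x-\tilde x_P$ with non-zero
constant coefficients. By \eqref{eq:St},
$$ \{y-\ell_i,\ \tilde x-\tilde x_P\}-\{y-\ell_i,\ x-x_P\}
   =\{x-x_P,\ \tilde x-\tilde x_P\}. $$
Let $\FF_{Q_0}$ contain all $x_P$ and $\tilde x_P$. By Lemma~\ref{lem:frob}(i),
the right-hand side lies in $I(a_3)$, where
$$ a_3=(x^{Q_0}-x)/(\tilde x^{Q_0}-\tilde x). $$
So modulo $I(a_3)$ the elements $\xi_i$ do not change when they are formed in
the coordinates $\tilde x,y$ instead of $x,y$. We pass to these coordinates and
drop the tilde.

Now take $\FF_q$, $h$ and $R_i$ as in Lemma~\ref{lem:irred}. Then
$$ \xi_i=\{y-\ell_i,B_i\}=\{y-\ell_i,\ h-\ell_i\}-\{y-\ell_i,R_i\}. $$
Put $a_4=y-h$. By \eqref{eq:St},
$$ \{y-\ell_i,\ h-\ell_i\}
   =\Bigl\{\frac{y-\ell_i}{h-\ell_i},\ y-h\Bigr\}\in I(a_4). $$
Put $Q=q^d$, and let $a_5,a_6,a_7$ be the three elements given by
Lemma~\ref{lem:galois}. If $\rho_i\in\FF_Q$ is a root of $R_i$, then
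$R_i=\prod_{j=0}^{d-1}(x-\rho_i^{q^j})$. Therefore
$$ \{y-\ell_i,R_i\}\equiv d\,\{y-\ell_i,\ x-\rho_i\}\pmod{I(a_5,a_6,a_7)}, $$
and we can take $\eta_i=-\{y-\ell_i,\ x-\rho_i\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tame}]
Carry out the construction of Section~\ref{sec:constr}, and apply
Theorem~\ref{th:div} with a large $d$ for which all $dr_{\alpha i}/n$ are
integers. Then $[\frac{r_{\alpha i}}n\,d\,\eta_i]=0$ for all $\alpha$ and $i$.
By Lemma~\ref{lem:data}(4), every $\alpha\in\BB$ is the image of an element of
$I(a_1,\dots,a_7)$, that is,
$$ \alpha=\sum_{j=1}^7\bigl[t_{\alpha j}\{a_j,c_{\alpha j}\}\bigr],\qquad
   t_{\alpha j}\in\QQ,\quad c_{\alpha j}\in F^\times. $$
Write the images of the $t_{\alpha j}$ in $\Lambda$ as $e_{\alpha j}/n'$, with
integers $e_{\alpha j}$ and a common denominator $n'$ prime to $p$. Then
$\alpha=\sum_j(a_j,c_{\alpha j}^{e_{\alpha j}})_{n'}$.
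\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Now $F$ is a finite purely inseparable extension of $F_0=k(x,y)$. Write a given
class in $\Br(F)$ as $\alpha+\alpha_p$, where $\alpha$ has order prime to $p$
and $\alpha_p$ has order a power of $p$. The fields $F$ and $F_0$ have the same
absolute Galois group, so $H^2(F_0,\mu_m)=H^2(F,\mu_m)$ for $m$ prime to $p$.
Hence $\alpha$ comes from a class of order prime to $p$ over $F_0$. By
Theorem~\ref{th:tame}, $\alpha=\alpha^{(1)}+\dots+\alpha^{(7)}$, where each
$\alpha^{(j)}$ is split by a cyclic extension of $F$ of degree prime to $p$. By
Albert's theorem~\cite[Ch.~VII]{Al}, every class of $p$-power order over a field
of characteristic $p$ is split by a cyclic extension of $p$-power degree. The
compositum of two cyclic extensions of coprime degrees is cyclic. Thus
$\alpha^{(1)}+\alpha_p,\alpha^{(2)},\dots,\alpha^{(7)}$ are all represented by
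cyclic algebras.
\end{proof}

\end{document}
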